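\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\s}{\sigma}
\newcommand{\w}{\mathsf{w}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\av}{\mathsf{a}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bP}{\mathbf{P}}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{Lehmer codes and masks for cograssmannian Kazhdan--Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jones and Woo that the
Lascoux--Sch\"utzenberger formula for cograssmannian Kazhdan--Lusztig
polynomials is realized by an explicit set of masks in Deodhar's model.  We
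read each labelled tree as the Lehmer code of a permutation and sort that
permutation greedily.  The steps at which the sort does nothing are the
required defects.  We also shorten the proof of the companion theorem for
Zelevinsky's resolutions.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The polynomials $P_{x,w}(q)$ of Kazhdan and Lusztig \cite{KL79} express a
distinguished basis $\{C'_w\}$ of the Hecke algebra in terms of the standard
one.  Their coefficients are nonnegative, by intersection cohomology for Weyl
groups \cite{KL80} and by the theory of Soergel bimodules in general
\cite{EW14}.  Neither argument produces a set that the coefficients count.

Deodhar \cite{Deo90} showed that such a set can be found among the
subexpressions, or {\it masks}, of a reduced word for $w$, each weighted by its
number of {\it defects}.  His selection of masks is recursive and presupposes
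nonnegativity, and he raised the problem of matching it with the known explicit
formulas.  When $w$ is a cograssmannian permutation there is a formula of
Lascoux and Sch\"utzenberger \cite{LS81}, which counts labellings $t$ of the
edges of a tree according to the sum $|t|$ of the labels.

Jones and Woo \cite{JW13} solved Deodhar's problem for this formula.  They
observed that a labelling $t$ contributes to $P_{x,w}$ exactly when $x$ lies
below a certain permutation $x(t)$, and that the values of the masks with a
given defect set form a lower ideal in Bruhat order.  It is therefore enough
to build, for each $t$, one mask with value $x(t)$ and $|t|$ defects, in such a
way that different labellings have different defect sets.  This last step is
the hard part of their proof.  They divide the heap of $w$ into segments and
regions, insert several auxiliary partitions, verify the result by a case
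analysis of string moves, and prove injectivity by a further argument.

We keep their reduction, which we reprove, and replace the hard step.  Write
$w=vw_0^J$ with $v$ grassmannian.  Listed from left to right, the labels of $t$
are the Lehmer code of a permutation $y_t\in W_J$ of length $|t|$.  If
$x(t)=u_tw_0^J$, then the capacity conditions of Lascoux and Sch\"utzenberger
give $u_ty_t\le v$.  So we can use the letters of $v$ to reach $u_ty_t$ without
any defect, and then use the letters of $w_0^J$ to climb greedily to $x(t)$.
Exactly $|t|$ letters are not needed in the climb.  These are the defects, and
they determine $t$.  Our defect sets differ from those in \cite{JW13}, but the
labellings, the elements $x(t)$ and the resulting formula are the same, and we
may use any reduced word for $w_0^J$.  Apart from textbook facts, the only
input is the Lascoux--Sch\"utzenberger formula, which is also the starting
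point of \cite{JW13}.

Jones and Woo gave a second solution, whose masks match the cells of a small
resolution of Zelevinsky \cite{Zel83}.  We prove this theorem as well.  Here we
follow their method of routing entries through rectangles one row at a time.
What is new is a shorter rule, which treats the whole word at once.

Several later papers are related to this problem.  Libedinsky and Williamson
\cite{LW20} refine Deodhar's proposal using Soergel bimodules, and Agrawal and
Sotirov \cite{AS21} extend it from reduced words to sequences of parabolic
subgroups.  Shigechi and Zinn-Justin \cite{SZJ10} translate the labelled trees
into Dyck tilings, which Patimo \cite{Pat19} lifts to bases of intersection
cohomology.  A different encoding of Dyck tilings by permutations, also
involving inversions, appears in \cite{KMPW12}.  We know of no construction of
mask sets for cograssmannian permutations other than those of \cite{JW13}.

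The paper is arranged as follows.  Section~\ref{s:bases} fixes notation, and
Section~\ref{s:masks} recalls Deodhar's model and proves two lemmas on defects.
Section~\ref{s:cog} contains the main result, Theorem~\ref{t:main}, which
corresponds to \cite[Theorem 4.9]{JW13}.  Section~\ref{s:zel}, which is not
needed for that result, proves Theorem~\ref{t:geom}, corresponding to
\cite[Theorem 6.14]{JW13}, and shows that the two mask sets can differ.

\section{Bruhat order and the Hecke algebra}\label{s:bases}

\subsection{The symmetric group}
Let $W=S_n$, with generators $S=\{s_1,\dots,s_{n-1}\}$ and length function
$\ell$.  We assume $n\ge 3$, the smaller cases being trivial.  Permutations are
written $x=[x(1)\cdots x(n)]$, so right multiplication by $s_i$ exchanges the
entries in positions $i$ and $i+1$.  In {\bf Bruhat order}, $x\le y$ if and
only if
\begin{equation}\label{e:bruhat}
\#\{i\le k : x(i)\ge m\}\le\#\{i\le k : y(i)\ge m\}\quad\text{for all }k,m
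\end{equation}
\cite[Theorem 2.1.5]{BB05}.

\begin{lemma}\label{l:mono}
For $s\in S$, the maps $x\mapsto\min(x,xs)$ and $x\mapsto\max(x,xs)$ preserve
Bruhat order.
\end{lemma}
\begin{proof}
Let $x\le y$, and put $x'=\min(x,xs)$ and $y'=\max(y,ys)$.  Then $x'<y'$,
$x'<x's$ and $y's<y'$.  The lifting property \cite[Proposition 2.2.7]{BB05}
gives $x'\le y's$ and $x's\le y'$, which are the two assertions.
\end{proof}

Fix $z$ with $1\le z<n$.  Let $J=S\setminus\{s_z\}$, and let $w_0^J$ be the
longest element of $W_J=S_z\times S_{n-z}$.  The set $W^J$ of
{\bf grassmannian} permutations consists of those that increase on
$\{1,\dots,z\}$ and on $\{z+1,\dots,n\}$.  We use three standard facts
\cite[Sections 2.4 and 2.5]{BB05}.  Each $x\in W$ factors uniquely as $x^Jx_J$
with $x^J\in W^J$ and $x_J\in W_J$, and $\ell(x)=\ell(x^J)+\ell(x_J)$.  For
$u,u'\in W^J$, we have $u\le u'$ if and only if $u(i)\le u'(i)$ for all
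$i\le z$.  Finally, for $u\in W^J$,
\begin{equation}\label{e:coset}
x\le uw_0^J\iff x^J\le u .
\end{equation}

A permutation is {\bf cograssmannian} if it has at most one right ascent.
Equivalently, it has the form $vw_0^J$ with $v\in W^J$, for some $z$.

\subsection{The Hecke algebra}
The Hecke algebra of $W$ has a standard basis $\{T_x\}$ over
$\mathbb{Z}[q^{\pm1/2}]$.  The {\bf Kazhdan--Lusztig basis} element
\[ C'_w=q^{-\ell(w)/2}\sum_{x\le w}P_{x,w}(q)\,T_x \]
is characterized by invariance under the bar involution, together with the
conditions $P_{w,w}=1$ and $\deg P_{x,w}\le\frac12(\ell(w)-\ell(x)-1)$ for
$x<w$ \cite{KL79}.  We set $P_{x,w}=0$ if $x\not\le w$.  As in \cite{JW13}, we
also write $B'_w=q^{-\ell(w)/2}\sum_{x\le w}T_x$.

\section{Deodhar's model and prescribed defects}\label{s:masks}

Let $\w=\w_1\cdots\w_p$ be a reduced word for $w$.  A {\bf walk} along $\w$ is
a sequence $x_0,\dots,x_p$ in $W$ with $x_j=x_{j-1}\w_j^{\s_j}$, where
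$\s_j\in\{0,1\}$.  Position $j$ is a {\bf defect} of the walk if
$x_{j-1}\w_j<x_{j-1}$.  A {\bf mask} is a vector $\s\in\{0,1\}^p$, which we
identify with the corresponding walk starting at $x_0=1$.  Its {\bf value} is
$\w^\s=x_p$, and $d(\s)$ denotes its number of defects.  For a set $\E$ of
masks, put
\[ h(\E)=q^{-\ell(w)/2}\sum_{\s\in\E}q^{d(\s)}T_{\w^\s}. \]

\begin{definition}[\cite{Deo90}]
The set $\E$ is {\bf admissible} if it contains $(1,\dots,1)$, it is closed
under changing the last entry of a mask, and $h(\E)$ is bar invariant.  It is
{\bf bounded} if $d(\s)\le\frac12(\ell(w)-\ell(\w^\s)-1)$ for every $\s\in\E$
with $\w^\s<w$.
\end{definition}

If $h(\E)=C'_w$, then $\E$ is bounded and $h(\E)$ is bar invariant.  Also
$(1,\dots,1)\in\E$, since no other mask has value $w$.  Only the condition on
the last entry then remains to be checked.

The following lemma and its proof are due to Jones and Woo
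\cite[Lemma 3.4]{JW13}.  The case $P=\emptyset$ goes back to Deodhar.

\begin{lemma}\label{l:ideal}
Let $P\subseteq\{1,\dots,p\}$.  Each $x\in W$ is the value of at most one mask
with defect set $P$, and the elements that occur form a lower ideal in Bruhat
order.  In particular, every $x\le w$ is the value of a unique mask without
defects.
\end{lemma}
\begin{proof}
In any walk, $\{x_{j-1},x_{j-1}\w_j\}=\{x_j,x_j\w_j\}$.  So a walk has defect
set $P$ exactly when
\begin{equation}\label{e:back}
x_{j-1}=\begin{cases}\max(x_j,x_j\w_j)&\text{for } j\in P,\\
\min(x_j,x_j\w_j)&\text{for } j\notin P.\end{cases}
\end{equation}
There is thus one such walk ending at $x$, and it is a mask when it starts at
$1$.  By Lemma~\ref{l:mono}, its starting point is an order-preserving function
of $x$.  For the last statement, note that $(1,\dots,1)$ has no defects.
\end{proof}

Our defects will come from the usual computation of a Demazure product (see
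\cite{KM04}).  Let $\av=\av_1\cdots\av_k$ be a reduced word for $w_0^J$.  The
{\bf greedy walk} from $y\in W_J$ is defined by $g_0=y$ and
$g_j=\max(g_{j-1},g_{j-1}\av_j)$.  Let $Q(y)=\{j : g_j=g_{j-1}\}$.

\begin{lemma}\label{l:greedy}
The greedy walk from $y$ ends at $w_0^J$.  The set $Q(y)$ has $\ell(y)$
elements and determines $y$.  For every $u\in W^J$, the walk $ug_0,\dots,ug_k$
has defect set $Q(y)$.
\end{lemma}
\begin{proof}
The greedy walk from $1$ ends at $w_0^J$.  By Lemma~\ref{l:mono}, the one from
$y$ ends at an element of $W_J$ that is at least as large, hence also at
$w_0^J$.  Each step outside $Q(y)$ raises the length by one, so
$k-|Q(y)|=k-\ell(y)$.  The product of the letters outside $Q(y)$ is
$y^{-1}w_0^J$, which determines $y$.  Lastly, $\ell(ug)=\ell(u)+\ell(g)$ for
$g\in W_J$, so $ug_{j-1}\av_j<ug_{j-1}$ if and only if $g_{j-1}\av_j<g_{j-1}$,
that is, if and only if $j\in Q(y)$.
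\end{proof}

\section{The construction from Lehmer codes}\label{s:cog}

\subsection{The formula of Lascoux and Sch\"utzenberger}
From now on $w=vw_0^J$ with $v\in W^J$.  Form a string of $n$ parentheses with
``('' in positions $v(1),\dots,v(z)$ and ``)'' elsewhere, and match them in the
usual way, possibly leaving some unmatched.  The matched pairs are the edges of
a rooted tree, in which the descendants of a pair are the pairs it encloses.
The {\bf leaves} are the adjacent pairs ``()''.

A {\bf labelling} assigns a nonnegative integer to each matched pair, so that
the label of a pair is at most the label of any pair it encloses.  We record it
as a vector $t=(t_1,\dots,t_z)$, where $t_i$ is the label of the pair opening
at $v(i)$, and $t_i=0$ if that parenthesis is unmatched.  Put
$|t|=t_1+\dots+t_z$.

Let $u\in W^J$ with $u\le v$.  The {\bf capacity} of a leaf opening at $v(j)$
is
\[ \#\{k\le z : u(k)\le v(j)\}-j . \]
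This is the number of boxes between the diagrams of $u$ and $v$ at the
corresponding valley.  Let $A_{u,v}$ be the set of labellings in which no leaf
label exceeds the capacity of its leaf.  Capacities are largest for $u=1$, so
each $A_{u,v}$ is contained in $A_w:=A_{1,v}$.

\begin{theorem}[{\cite[Th\'eor\`eme 7.8]{LS81}}]\label{t:LS}
If $u\in W^J$, $u\le v$ and $x\in uW_J$, then
$P_{x,w}(q)=\sum_{t\in A_{u,v}}q^{|t|}$.
\end{theorem}

Here we have included the standard fact that $P_{x,w}$ is constant for $x$ in a
coset $uW_J$ \cite[(2.3.g)]{KL79}.  Another account of the theorem is
\cite[Theorem 7]{SZJ10}.  We first rewrite the conditions at the leaves as one
inequality for each $i$.

\begin{lemma}\label{l:cap}
Let $t\in A_w$.  Then $i+t_i\le z$ for all $i\le z$.  For $u\in W^J$, we have
$u\le v$ and $t\in A_{u,v}$ if and only if
\begin{equation}\label{e:cap}
u(i+t_i)\le v(i)\qquad\text{for all } i\le z .
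\end{equation}
\end{lemma}
\begin{proof}
Suppose $u\le v$ and $t\in A_{u,v}$.  If the parenthesis at $v(i)$ is
unmatched, then $t_i=0$ and $u(i)\le v(i)$.  Otherwise the run of left
parentheses containing it ends with a leaf, which opens at $v(j)=v(i)+(j-i)$
for some $j\ge i$.  Now $t_i\le t_j$, and $t_j$ is at most the capacity of this
leaf, so $j+t_i\le z$ and $u(j+t_i)\le v(j)$.  Since $u$ increases on
$\{1,\dots,z\}$,
\[ u(i+t_i)\le u(j+t_i)-(j-i)\le v(i). \]
This proves \eqref{e:cap}, and the case $u=1$ proves the first assertion.
Conversely, \eqref{e:cap} implies $u(i)\le v(i)$ for $i\le z$, and at a leaf it
is the capacity condition.
\end{proof}

The identity satisfies \eqref{e:cap}, and the solutions are closed under taking
the entrywise maximum of the first $z$ entries.  So there is a greatest
solution $u_t\in W^J$, and the solutions are exactly the $u\le u_t$ in $W^J$.
Define
\[ x(t)=u_tw_0^J . \]
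The diagram of $u_t$ is the largest one obtained from that of $v$ by lowering
each valley by at least its label, so $x(t)$ is the element with the same name
in \cite{JW13}.  By Theorem~\ref{t:LS}, Lemma~\ref{l:cap} and \eqref{e:coset},
a labelling $t\in A_w$ contributes to $P_{x,w}$ exactly when $x\le x(t)$.  This
gives the expansion of \cite[Theorem 4.2]{JW13}:
\begin{equation}\label{e:B}
C'_w=q^{-\ell(w)/2}\sum_{t\in A_w}q^{|t|}\sum_{x\le x(t)}T_x
=q^{-\ell(w)/2}\sum_{t\in A_w}q^{|t|+\ell(x(t))/2}B'_{x(t)} .
\end{equation}

\subsection{Masks from labellings}
Let $t\in A_w$.  Since $0\le t_i\le z-i$, there is a unique permutation
$y_t\in S_z\subseteq W_J$ with {\bf Lehmer code} $t$, meaning that
\[ t_i=\#\{j>i : y_t(j)<y_t(i)\}\qquad\text{for } i\le z. \]
Its length is $|t|$.  The next lemma is the key observation.  It uses a
comparison with grassmannian permutations that is familiar from the work of
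Postnikov \cite{Pos06}.

\begin{lemma}\label{l:key}
For every $t\in A_w$, we have $u_ty_t\le v$.
\end{lemma}
\begin{proof}
Let $i\le z$.  At most $i-1$ entries of $y_t$ smaller than $y_t(i)$ lie to its
left, and exactly $t_i$ lie to its right, so $y_t(i)\le i+t_i$.  Hence
\[ u_ty_t(i)\le u_t(i+t_i)\le v(i), \]
which gives \eqref{e:bruhat} for $k\le z$.  For $k>z$, the first $k$ entries of
$u_ty_t$ are a rearrangement of those of $u_t$, and $u_t\le v$.
\end{proof}

Choose any reduced words $\vv$ for $v$ and $\av$ for $w_0^J$, and let
$\w=\vv\av$.  Define
\[ P(t)=\{\ell(v)+j : j\in Q(y_t)\}, \]
the set $Q(y_t)$ regarded as a set of positions in $\w$.

\begin{theorem}\label{t:main}
The sets $P(t)$ for $t\in A_w$ are distinct, and $|P(t)|=|t|$.  Each
$x\le x(t)$ is the value of exactly one mask on $\w$ with defect set $P(t)$.
The set
\[ \E_\w=\bigsqcup_{t\in A_w}
\{\s : \s\text{ has defect set }P(t)\text{ and }\w^\s\le x(t)\} \]
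is bounded and admissible, and
\[ C'_w=q^{-\ell(w)/2}\sum_{\s\in\E_\w}q^{d(\s)}T_{\w^\s}. \]
\end{theorem}
\begin{proof}
By Lemma~\ref{l:greedy}, $P(t)$ has $\ell(y_t)=|t|$ elements and determines
$y_t$, hence also its code $t$.

By Lemmas~\ref{l:key} and~\ref{l:ideal}, there is a mask on $\vv$ with value
$u_ty_t$ and no defects.  Continue it along $\av$ by $u_t$ times the greedy
walk from $y_t$.  By Lemma~\ref{l:greedy}, the result is a mask $\s(t)$ on $\w$
with value $u_tw_0^J=x(t)$ and defect set $P(t)$.  Lemma~\ref{l:ideal} now
gives exactly one mask with defect set $P(t)$ for each $x\le x(t)$.  Therefore
$h(\E_\w)=C'_w$ by \eqref{e:B}.

Changing the last entry of a mask preserves its defect set and multiplies its
value on the right by an element of $J$.  By \eqref{e:coset}, this preserves
the condition $\w^\s\le x(t)$.  So $\E_\w$ is bounded and admissible.
\end{proof}

\begin{remark}\label{r:comm}
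The theorem holds for every word in the commutativity class of $\vv\av$, and so
for every word allowed in \cite{JW13}.  Indeed, exchanging two adjacent
commuting letters together with their mask entries changes neither the value of
a mask nor which letters are defects.  The last letter stays in $J$, because
$\av$ contains a letter that does not commute with $s_z$.
\end{remark}

\begin{example}
We take the running example of \cite{JW13}, where $z=4$, $v=[23681457]$ and
\[ \vv=s_1s_5s_7s_2s_4s_6s_3s_5s_4,\qquad
\av=s_1s_2s_3s_1s_2s_1\,s_7s_6s_5s_7s_6s_7 . \]
The string of parentheses is $)\,(\,(\,)\,)\,(\,)\,($, and $A_w$ consists of
the six vectors with $0\le t_1\le t_2\le 1$, $0\le t_3\le1$ and $t_4=0$.  For
$t=(1,1,1,0)$ we find $u_t=[12364578]$ and $y_t=[23415678]$.  Then
$u_ty_t=[23614578]$ is reached along $\vv$ by the mask $110110100$.  Sorting
greedily up to $x(t)=[63218754]$ gives
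\[ \s(t)=110110100\ \ 11\underline{0}1\underline{0}\,\underline{0}\ \ 111111, \]
with the three defects underlined.
\end{example}

\section{Zelevinsky's resolution and geometric mask sets}\label{s:zel}

\subsection{The resolution and its cells}
We recall the construction of \cite{Zel83}, in the form used in
\cite[Section 5]{Per07} and \cite[Section 6]{JW13}.  For $0\le l<m<r\le n$ and
$b=r-m$, define the {\bf block}
\[ R(l,m,r)=\prod_{i=l+1}^{m}(s_{i+b-1}\cdots s_{i+1}s_i), \]
with $i$ increasing from left to right.  We call the factors its {\bf rows}.  A
block acts on positions $l+1,\dots,r$ and ends with $s_m$.

The heap of $v$ is a Young diagram standing on its corner, with the letters
$s_k$ in column $k$ and the last letter at the bottom.  Its maximal entries are
the {\bf peaks}.  The entries weakly below a peak form a block $R(l,m,r)$,
which can be commuted to the end of the word.  What remains is a diagram on
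each side of the peak.  These are either empty or have their bottom entries in
columns $l$ and $r$ respectively.  Thus an ordering $\bP$ of the peaks, used
from last to first, cuts a reduced word $\vv$ into blocks.  The ordering is
{\bf neat} if each peak is a highest one in its diagram at the time it is used.

For $\av$ we take, as in \cite{JW13}, the blocks $s_1\cdots s_k=R(0,k,k+1)$ for
$k=z-1,\dots,1$, followed by the blocks $s_{n-1}\cdots s_k=R(k-1,k,n)$ for
$k=z+1,\dots,n-1$.  Now $\w=\vv\av=R_1\cdots R_N$, say with
$R_j=R(l_j,m_j,r_j)$.  By construction:
\begin{itemize}
\item[$(*)$] if $s_{l_j}$ or $s_{r_j}$ occurs before $R_j$, then its last such
occurrence is the final letter of a block.
\end{itemize}

Let $E_0\subset\dots\subset E_n=\mathbb{C}^n$ be the standard flag.  The
{\bf Zelevinsky variety} $Z_\bP$ is the tower of Grassmannian bundles whose
points are the sequences of subspaces $(U_1,\dots,U_N)$ with $\dim U_j=m_j$ and
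$U_j^-\subset U_j\subset U_j^+$.  Here $U_j^-$ is the last subspace of
dimension $l_j$ in the list $E_0,\dots,E_n,U_1,\dots,U_{j-1}$, and $U_j^+$ is
the last one of dimension $r_j$.  Keeping the last subspace of each dimension
in the full list defines a map $\pi_\bP$ onto the Schubert variety $X_w$.

A torus fixed point of $Z_\bP$ consists of coordinate subspaces, so we write it
as a sequence $\tau=(I_1,\dots,I_N)$ of sets with
$I_j^-\subset I_j\subset I_j^+$.  Let $x_\tau$ be the permutation indexing
$\pi_\bP(\tau)$.  The {\bf cell} $C_\tau$ consists of the points for which all
the numbers $\dim(U_j\cap E_k)$ are the same as at $\tau$.  Once
$U_1,\dots,U_{j-1}$ are chosen, these conditions make $U_j/U_j^-$ range over a
Schubert cell for the flag induced on $U_j^+/U_j^-$.  Hence
\begin{equation}\label{e:dim}
\dim C_\tau=\sum_{j=1}^N\inv(I_j\setminus I_j^-,\,I_j^+\setminus I_j),
\end{equation}
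where $\inv(L,M)=\#\{(c,e)\in L\times M : c>e\}$.

\begin{theorem}[\cite{Zel83}]\label{t:zel}
If $\bP$ is neat, then $\pi_\bP$ is a small resolution.  Consequently
$P_{x,w}(q)=\sum_{\tau:\,x_\tau=x}q^{\dim C_\tau-\ell(x)}$.
\end{theorem}

Zelevinsky works in the Grassmannian, and $\pi_\bP$ is the pullback of his map
to the flag variety.  The sum is the Poincar\'e polynomial of the fibre over
$x$, since each $C_\tau$ is stable under the Borel subgroup and maps onto the
Schubert cell of $x_\tau$.

If instead every letter of $\w$ is made a block of its own, the same
definitions give the {\bf Bott--Samelson variety} \cite{Mag98}.  Its fixed
points are the masks, the set attached to a letter $\w_j=s_k$ being
$\{x_j(1),\dots,x_j(k)\}$.  Call step $j$ of a walk a {\bf plus} if
$x_j\w_j<x_j$.  By \eqref{e:dim}, $\dim C_\s$ is the number of pluses of $\s$.
The difference $\ell(x_j)-\ell(x_{j-1})$ is a contribution of $1$ if $j$ is a
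plus, added to a contribution of $-1$ if $j$ is a defect.  So
\begin{equation}\label{e:plus}
\dim C_\s=\ell(\w^\s)+d(\s).
\end{equation}
Keeping only the subspaces at the final letters of $R_1,\dots,R_N$ gives a map
$\rho$ from the Bott--Samelson variety to $Z_\bP$, with $x_{\rho(\s)}=\w^\s$.
Following \cite{JW13}, a set of masks is {\bf geometric} for $\bP$ if $\rho$
maps it bijectively onto the fixed points of $Z_\bP$ and preserves the
dimensions of the cells.

\subsection{Masks from cells}
The whole construction rests on the following rule for a single block.

\begin{lemma}\label{l:block}
Let $x\in W$, and write $\{x(l+1),\dots,x(r)\}=L\sqcup M$ with $|L|=m-l$.
There is an explicit walk along $R(l,m,r)$ that starts at $x$, brings the
elements of $L$ into positions $l+1,\dots,m$, and has $\inv(L,M)$ pluses.
\end{lemma}
\begin{proof}
Let $e_1<\dots<e_b$ be the elements of $M$, and put $e_0=0$ and
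$e_{b+1}=\infty$.  Consider the row $s_{i+b-1}\cdots s_i$.  Let
$c_1<\dots<c_{b+1}$ be the entries in positions $i,\dots,i+b$ when it begins.
Take the least $k$ with $c_k<e_k$, and put $c=c_k$.  Then $e_{k-1}<c<e_k$.  So
$c\in L$, and exactly $k-1$ elements of $M$ are smaller than $c$.

At each letter of the row, put on the left whichever of the two entries is
nearer in value to $c$, making no exchange in case of a tie.  Then $c$ ends in
position $i$, and each other $c_j$ is left behind on the right at exactly one
step.  The entry on its left at that step is at least as near to $c$, so the
step is a plus if and only if $c_j<c$.  The row therefore has
$k-1=\#\{e\in M : e<c\}$ pluses.  Later rows do not touch position $i$, so the
$m-l$ rows select each element of $L$ once.  Summing over the rows gives the
result.
\end{proof}

Given a fixed point $\tau$, define a mask $\s(\tau)$ by applying
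Lemma~\ref{l:block} to $R_1,\dots,R_N$ in turn, with $L=I_j\setminus I_j^-$ and
$M=I_j^+\setminus I_j$.  To see that this is possible, note that the set of the
first $k$ entries can change only at a letter $s_k$.  By $(*)$ and induction,
when $R_j$ begins the first $l_j$ entries form $I_j^-$ and the first $r_j$
entries form $I_j^+$.  So the lemma applies, and when $R_j$ ends the first
$m_j$ entries form $I_j$.

\begin{theorem}\label{t:geom}
For every ordering $\bP$, the set $\E_\bP$ of all the masks $\s(\tau)$ is
geometric.  If $\bP$ is neat, then $\E_\bP$ is bounded and admissible, and
\[ C'_w=q^{-\ell(w)/2}\sum_{\s\in\E_\bP}q^{d(\s)}T_{\w^\s}. \]
\end{theorem}
\begin{proof}
We have just seen that $\rho(\s(\tau))=\tau$.  By Lemma~\ref{l:block} and
\eqref{e:dim}, the mask $\s(\tau)$ has $\dim C_\tau$ pluses, so $\E_\bP$ is
geometric.  By \eqref{e:plus}, $d(\s(\tau))=\dim C_\tau-\ell(x_\tau)$, and for
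neat $\bP$ Theorem~\ref{t:zel} gives $h(\E_\bP)=C'_w$.  Finally, $R_N$ is a
single letter, so the two choices of $I_N$ give masks that differ only in the
last entry.
\end{proof}

As in Remark~\ref{r:comm}, the result carries over to any other reduced word
for $v$.

\subsection{The two sets can differ}
Let $z=3$ and $w=[53241]$, so that $v=[23514]$.  The only neat ordering gives
$\vv=(s_4)(s_1s_2s_3)$.  The labellings are $(0,0,0)$ and $(0,1,0)$, with
$y_t=1$ and $y_t=s_2$.  The two masks in $\E_\w$ with value $w_0^J$ therefore
begin with $0000$ and $0010$.  Both omit the letter $s_4$, so they have the
same image under $\rho$.  Thus $\E_\w$ is not geometric for this ordering, and
$\E_\w\ne\E_\bP$.  As Jones and Woo found with their own sets, the two
approaches give different solutions to Deodhar's problem.

\end{document}
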